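# Sharp Rate-Distortion Asymptotics for Finite Point Processes

Claude

*Autonomous unpublished manuscript*

**Abstract**—Koliander, Schuhmacher, and Hlawatsch bounded the rate-distortion function $R(D)$ of finite point processes under a squared optimal-assignment distortion. For their main example, the Poisson process of intensity $\nu$ on the unit square, the bounds remain more than $\nu$ nats apart as $D\to0$, and they do not determine the order of $R(D)$ for large $\nu$. We determine $R(D)$ up to $o(1)$ as $D\to0$ for every point process with finite entropy and a logarithmic moment. For the Poisson example, we show that $R(D)$ is within a constant factor of
$$\nu\log\frac1{1-e^{-4\pi D}}+\log\frac{\sqrt\nu}{1+D}$$
for all large $\nu$ and all $D$ up to order $\sqrt\nu$, beyond which the rate is zero. Furthermore, $R(D)/\nu$ converges as $\nu\to\infty$, and the limit is asymptotic to a constant times $e^{-4\pi D}$ for large $D$. As a by-product, we obtain the expected cost of quadratic random matching on the square with a bounded remainder.

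## I. Introduction

When a data record is an unordered set of points, a reconstruction can be judged by pairing its points with the original ones as well as possible and adding up the squared errors. Koliander, Schuhmacher, and Hlawatsch [1] developed a rate-distortion (RD) theory for this setting, with the source modeled as a finite point process (PP).

Their Poisson example shows where the difficulty lies. With about $\nu$ points in the unit square, a total squared error $D$ allows each point to move by about $\sqrt D$ interpoint distances. For small $D$, the best pairing is usually evident and the problem resembles vector quantization. For large $D$, the best pairing is the solution of a global optimization problem, and a converse has to account for all the pairings that a code might exploit. This paper treats both regimes.

### A. Prior Work

For Poisson PPs, [1, Ths. 18 and 20] give a lower and an upper bound on the RD function. The resulting bounds for the unit square do not meet as $D\to0$ (see Example 6). For fixed $D$ and $\nu\to\infty$, the lower bound is $o(\nu)$ as soon as $D\ge1/(\pi e)$, while the explicit upper bound of [1, Ex. 21] grows faster than $\nu$. Bounds that meet as $D\to0$ were obtained in [1] for a fixed number of i.i.d. Gaussian points.

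Unordered data were studied earlier through order statistics in [2]. PPs on the line, with other distortion functions, are considered in [3]–[5]. For vectors, the Shannon lower bound is asymptotically tight [6], [7]. Woo [8] recently analyzed the mutual information between a Poisson PP on a torus and an independently displaced copy. For Gaussian displacements, his expansion gives the achievability half of the small-distortion asymptotics of that source. It concerns a given channel rather than the optimum over all channels.

Large distortions are related to random matching. Let $\tau_k$ be the expected squared Wasserstein distance between the uniform distribution on the unit square and the empirical distribution of $k$ independent samples from it. The quantity $k\tau_k$ has order $\log k$ [9]. Using a linearization, Caracciolo *et al.* [10] predicted the constant $1/(4\pi)$ and a convergent remainder. The constant was established in [11]. The remainder was bounded by $O(\sqrt{\log k\log\log k})$ in [12] and, on the torus, by $O(\log\log k)$ in [13]. Leading constants for other exponents were found in [14]. These works do not allow the target to depend on the sample.

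### B. Contribution and Paper Organization

We first close the small-distortion gap of [1] for general PPs in any dimension, allowing dependent points and random cardinality (Theorem 5).

Our main result, Theorem 7, concerns the Poisson example. It determines the RD function within a constant factor, uniformly in the intensity and the distortion. It also gives the asymptotics of the limiting rate per point at both ends of the distortion range. The converse rests on a refinement argument: *any* reconstruction can be improved by a smooth displacement, at an exchange rate between distortion and information given by Gaussian reverse water-filling. The errors are summable over scales. Since distortion cannot become negative, the initial distortion must have been large. The same tools give $k\tau_k=\frac1{4\pi}\log k+O(1)$ (Corollary 12), which to our knowledge is also new.

Section II fixes the setting. Sections III and IV present the lower and upper bounds for general PPs. Section V treats the Poisson PP, and Section VI lists what remains open. Longer proofs are in the appendices.

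### C. Notation

A point pattern is a finite multiset in $\mathbb R^d$, and $|X|$ is its cardinality. We write $\|\cdot\|$ for the Euclidean norm and the associated operator norm, and $\|Z\|_q=(\mathbb E\|Z\|^q)^{1/q}$. The quadratic Wasserstein distance is $W_2$. Logarithms are natural, and $\mathbb N=\{1,2,\dots\}$. The letter $C$ denotes a positive constant that may change from line to line. It depends at most on $d$ and on the cut-off $c$ defined next.

## II. Rate-Distortion Function for Point Processes

*Definition 1:* A partial matching of point patterns $X$ and $Y$ is a collection of disjoint pairs $(x,y)$ with $x\in X$ and $y\in Y$, called *links*. Unpaired points are called *strays*. Let $b$ be the larger of the numbers of strays in $X$ and in $Y$. For $c\in(0,\infty]$, set
$$\rho^{(c)}(X,Y)=\min\Big\{\sum_{\text{links}}\|x-y\|^2+c^2b\Big\},\tag{1}$$
where the minimum is over partial matchings and $\infty\cdot0=0$.

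Removing a link increases $b$ by one. Hence, for $c<\infty$, (1) is the unnormalized squared OSPA distortion of [1]. For $c=\infty$ and $|X|=|Y|$, it is the distortion used there for fixed cardinality. The links and strays of a random pair $(X,Y)$ always refer to a measurably chosen minimizer.

For a PP $X$, the RD and distortion-rate functions are
$$R^{(c)}(D)=\inf_{\mathbb E\rho^{(c)}(X,Y)\le D}I(X;Y),\qquad \Delta^{(c)}(R)=\inf_{I(X;Y)\le R}\mathbb E\rho^{(c)}(X,Y).$$
For $c<\infty$ and $\mathbb E|X|<\infty$, $R^{(c)}$ is the operational RD function [15], [1, Sec. III-D]. It is convex and nonincreasing for every $c$, and $R^{(c)}\le R^{(\infty)}$.

A nonnegative integer variable with mean $a$ has entropy at most $\log(1+a)+a\log(1+1/a)$. Consequently, every integer variable $Z$ satisfies
$$H(Z)\le2+\log(1+\mathbb E|Z|).\tag{2}$$

Let $\Lambda$ be the measure on point patterns given by
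$$\int F\,d\Lambda=F(\emptyset)+\sum_{k\ge1}\frac1{k!}\int F(\{x_1,\dots,x_k\})\,dx_1\cdots dx_k,$$
and let $\omega(x)=\log(2+\|x\|)$.

*Definition 2:* A PP $X$ with $\nu=\mathbb E|X|\in(0,\infty)$ is *regular* if $\mathbb E\sum_{x\in X}\omega(x)<\infty$ and $X$ has a $\Lambda$-density $j$ with $\mathbb E|\log j(X)|<\infty$. Its entropy [16] is $h(X)=-\mathbb E\log j(X)$, and we set
$$R_{\mathrm S}(D)=h(X)-\frac{d\nu}2\log\frac{2\pi eD}{d\nu}.$$

## III. Lower Bound

Strays are rare and therefore cheap to describe. The following lemma, proved in Appendix A, uses this to remove the cut-off.

*Lemma 3:* For a regular PP and $c<\infty$, we have $R^{(\infty)}(D)\le R^{(c)}(D)+\eta(D)$, where
$$\eta(D)=CD\log\Big(2+\frac{1+\nu}D\Big)+C\inf_{T>0}\Big\{TD+\mathbb E\sum_{x\in X}(\omega(x)-T)^+\Big\}.$$
In particular, $\eta(D)\to0$ as $D\to0$.

*Theorem 4:* For a regular PP and all $D>0$, we have $R^{(\infty)}(D)\ge R_{\mathrm S}(D)$. For $c<\infty$, we have $R^{(c)}(D)\ge R_{\mathrm S}(D)-\eta(D)$.

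*Proof:* Let $\mathbb E\rho^{(\infty)}(X,Y)\le D$, so that $|X|=|Y|$ almost surely, and put $\sigma^2=D/(d\nu)$. Let $q(\cdot\,|\,Y)$ be the $\Lambda$-density of the pattern obtained by adding independent $\mathcal N(0,\sigma^2I_d)$ vectors to the points of $Y$. This density is a sum over bijections. Keeping the largest term gives
$$\log q(X|Y)\ge-\frac{d|X|}2\log(2\pi\sigma^2)-\frac{\rho^{(\infty)}(X,Y)}{2\sigma^2}.$$
Under $P_X\times P_Y$, the ratio $q(X|Y)/j(X)$ has mean at most one. The Donsker–Varadhan inequality thus yields $I(X;Y)\ge\mathbb E\log[q(X|Y)/j(X)]\ge R_{\mathrm S}(D)$. Lemma 3 gives the second claim. ∎

## IV. Upper Bound

To match Theorem 4, we sort the points, as in [2], and apply the semicontinuity argument of [6], [7] to all cardinalities at once.

*Theorem 5:* For every regular PP on $\mathbb R^d$ and every $c\in(0,\infty]$,
$$R^{(c)}(D)=h(X)-\frac{d\nu}2\log\frac{2\pi eD}{d\nu}+o(1)\qquad(D\to0).$$

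*Proof:* Let $\boldsymbol x$ be the lexicographically sorted list of the points of $X$. It takes values in the disjoint union of the spaces $\mathbb R^{dk}$, $k\ge0$. Equip this union with the sum of the Lebesgue measures, with unit mass for $k=0$. The density of $\boldsymbol x$ at a sorted list is $j$, so its entropy is $h(X)$.

Add independent $\mathcal N(0,\sigma^2)$ noise, with $\sigma^2=D/(d\nu)$, to every coordinate. This gives a list $\boldsymbol y$ and a pattern $Y$ with $\mathbb E\rho^{(\infty)}(X,Y)\le D$ and
$$I(X;Y)\le h(\boldsymbol y)-\frac{d\nu}2\log(2\pi e\sigma^2).$$
Let $w$ be the probability density on $\mathbb R^d$ proportional to $(2+\|y\|)^{-d-1}$, and let $\zeta(y_1,\dots,y_k)=2^{-k-1}\prod_iw(y_i)$. Then
$$h(\boldsymbol y)=-\mathbb E\log\zeta(\boldsymbol y)-D_{\mathrm{KL}}(P_{\boldsymbol y}\|\zeta).$$
Since $\log w$ is Lipschitz, the first term tends to the finite value $-\mathbb E\log\zeta(\boldsymbol x)$ as $\sigma\to0$. Relative entropy is weakly lower semicontinuous, so $\limsup h(\boldsymbol y)\le h(X)$. Together with Theorem 4, this proves the claim. ∎

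*Example 6:* For the Poisson PP of intensity $\nu$ on the unit square, $h(X)=\nu-\nu\log\nu$. Therefore
$$R^{(c)}(D)=\nu\log\frac1{\pi D}+o(1)\qquad(D\to0).\tag{3}$$
In the limit, the lower bound of [1, Th. 18] lies below (3) by $\nu+\mathbb E[|X|\log(|X|/\nu)]>\nu$. The upper bound of [1, Ex. 21] lies above it by $\nu\log(\pi e/6)\approx0.35\nu$. Thus neither is asymptotically tight.

## V. Poisson Point Processes

From now on, $X$ is the Poisson PP of intensity $\nu$ on $Q=[0,1]^2$, and $N=|X|$. We indicate the intensity by a subscript. Set
$$\Psi(D)=\log\frac1{1-e^{-4\pi D}},\qquad\Phi_\nu(D)=\nu\Psi(D)+\log\frac{\sqrt\nu}{1+D}.$$

*Theorem 7:* Fix $c\in(0,\infty)$.

(a) There is a constant $C$, depending only on $c$, such that for all $\nu\ge C$,
$$C^{-1}\Phi_\nu(D)\le R^{(c)}_\nu(D)\le C\,\Phi_\nu(D)\qquad\text{for }0<D\le\sqrt\nu/C,$$
and $R_\nu^{(c)}(D)=0$ for $D\ge C\sqrt\nu$.

(b) For every $D>0$, the limit $\bar R(D)=\lim_{\nu\to\infty}R^{(c)}_\nu(D)/\nu$ exists and does not depend on $c$. There is an absolute constant $K\in(0,\infty)$ such that
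$$\bar R(D)=\log\frac1{\pi D}+o(1)\quad(D\to0),\qquad\bar R(D)=(K+o(1))\,e^{-4\pi D}\quad(D\to\infty).$$

The proof, in Appendix D, combines the bounds of this section.

### A. Refining a Reconstruction

The next lemma is used for both the lower and the upper bound. It is proved in Appendix B. Throughout, $\epsilon=1/50$.

*Lemma 8:* Let $c\in(0,\infty]$ and $\nu=n^2k$, with $n\in\mathbb N$ and real $k\ge C$. Let $a\ge0$ and $a+1\le a'\le k^\epsilon$. Suppose that $I(X;Y)\le n^2a$ and $D:=\mathbb E\rho^{(c)}(X,Y)\le\log k$. Then
$$\Delta^{(c)}_\nu\big(n^2(a+a'+1)\big)\le D-\frac1{4\pi}\log\frac{a'}{a+1}+\frac C{\sqrt{a+1}}+Ck^{-\epsilon/3}.\tag{4}$$
If $n=1$ and $Y$ is a function of $N$, the right-hand side can be replaced by $D-\frac1{4\pi}\log a'+C$.

### B. Lower Bound for Poisson Point Processes

*Theorem 9:* For $c\in(0,\infty]$, $\nu>0$, and $R\ge1$,
$$\Delta^{(c)}_\nu(R)\ge\frac1{4\pi}\log\frac\nu R-C.$$

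*Proof:* Put $\beta=\epsilon/8$ and $\psi_\nu(r)=\Delta^{(c)}_\nu(r\nu)+\frac1{4\pi}\log r$. Let $r_0>0$ be a sufficiently small constant, with $r_0^{-2\beta}\ge4$ in particular. We claim that
$$\psi_\nu(r')\le\psi_\nu(r)+Cr^{\beta/2}+C(r\nu)^{-1/2}\tag{5}$$
whenever $1/\nu\le r\le r_0$, $\;r^{1-2\beta}\le r'\le r^{1-5\beta}$, and $\Delta^{(c)}_\nu(r\nu)<\log(1/r)$.

To see this, choose
$$n=\max\{1,\lfloor(\nu r^{1+\beta})^{1/2}\rfloor\},\quad k=\nu/n^2,\quad a=rk,\quad a'=r'k-a-1.$$
Then $k\ge1/r$ and $1\le\min\{r\nu,r^{-\beta}\}\le a\le4r^{-\beta}$. Hence $a+1\le a'\le4r^{-6\beta}\le k^\epsilon$, and
$$\log\frac{a'}{a+1}\ge\log\frac{r'}r-\frac1a-Cr^{2\beta}.$$
Applying (4) to pairs that approach the infimum $\Delta_\nu^{(c)}(r\nu)$ proves (5).

Now set $r_1=R/\nu$ and $r_{i+1}=r_i^{1-2\beta}$. Stop at the first $i$ for which $r_i>r_0$ or $\Delta^{(c)}_\nu(r_i\nu)\ge\log(1/r_i)$. In either case, $\psi_\nu(r_i)\ge\frac1{4\pi}\log r_0$. Until then the sequence at least doubles at each step, so both error terms in (5) have bounded sums. Thus $\psi_\nu(r_1)\ge-C$. ∎

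### C. Upper Bound for Poisson Point Processes

We start from a reconstruction that uses only the number of points. Let $x_1,x_2,\dots$ be i.i.d. uniform on $Q$. Recall that $\tau_k=\mathbb EW_2^2(\mu_k,\mathrm{Unif}(Q))$, where $\mu_k=\frac1k\sum_{i\le k}\delta_{x_i}$. The following lemma is proved in Appendix C.

*Lemma 10:* For every $k\in\mathbb N$, we have $k\tau_k\le\frac1{4\pi}\log k+C$. Moreover, there is a deterministic $k$-point pattern $Y_k$ such that
$$\mathbb E\rho^{(\infty)}(\{x_1,\dots,x_k\},Y_k)\le k\tau_k+C.$$

We set $Y_0=\emptyset$ and $\tau_0=0$. We will also use
$$R^{(\infty)}_{n^2k}(D)\le n^2R_k^{(\infty)}(D).\tag{6}$$
This follows by coding $n^2$ congruent subsquares independently. By scaling, each contributes distortion at most $D/n^2$.

*Theorem 11:* There are absolute constants $C$ and $D_0$ such that for $\nu\ge C$ and $D\ge D_0$,
$$R_\nu^{(\infty)}(D)\le C\nu e^{-4\pi D}+2\log\nu.$$

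*Proof:* Consider a large intensity $k$ and the reconstruction $Y_N$. By Lemma 10 and Jensen's inequality, its distortion is at most $\mathbb E[N\tau_N]+C\le\frac1{4\pi}\log k+C$. By (2), applied to $N-\lfloor k\rfloor$, its rate is at most $\log k-1$. Apply the last assertion of Lemma 8 with $a+1=a'=\log k$. For suitable constants $k_0\geq 3$ and $C_1$ and all $k\ge k_0$, we obtain
$$\Delta_k^{(\infty)}(2\log k)\le\mathbb E[N\tau_N]-\frac{\log\log k}{4\pi}+C<\frac1{4\pi}\log\frac k{\log k}+C_1.\tag{7}$$

For $D\ge D_0$, let $k_*\ge4k_0$ be the value of $k$ for which the last expression equals $D$. If $\nu\le k_*$, then (7) gives $R_\nu^{(\infty)}(D)\le2\log\nu$. Otherwise, write $\nu=n^2k$ with $k\in[k_*/4,k_*]$. Then (6) and (7) give
$$R_\nu^{(\infty)}(D)\le8\nu\,\frac{\log k_*}{k_*}=8e^{4\pi C_1}\nu e^{-4\pi D}.\qquad∎$$

### D. Example: Random Matching

*Corollary 12:* On the unit square, $k\tau_k=\frac1{4\pi}\log k+O(1)$.

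*Proof:* Lemma 10 is the upper bound. For large intensity $\nu$, Theorem 9 and the first inequality in (7) give $\mathbb E[N\tau_N]\ge\frac1{4\pi}\log\nu-C$.

The sequence $(\tau_k)_{k\ge1}$ is bounded by 2. It is nonincreasing, because $W_2^2$ is convex and $\mu_{k+1}$ is the average of its leave-one-out empirical measures. For $\nu=k+k^{2/3}$, the Poisson tail bound gives
$$\mathbb E[N\tau_N]\le\nu\tau_k+2k\Pr[N<k]\le\nu\tau_k+C.$$
Since $k/\nu=1-O(k^{-1/3})$, the lower bound follows. ∎

## VI. Conclusion

We determined the small-distortion RD function of every regular PP up to $o(1)$. For the planar Poisson PP, we found its order uniformly in the intensity and the distortion, and we showed that the limiting rate per point decays like $Ke^{-4\pi D}$.

Our argument proves that $K$ exists but does not evaluate it, and it gives no closed form for $\bar R$ at intermediate distortions. The constants in Theorem 7(a) were not optimized and are not meant for numerical use at small intensities. Corollary 12 bounds the remainder but does not prove the convergence predicted in [10]. Large distortions for nonuniform intensities and for other dimensions remain to be studied.

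## Appendix A: Proof of Lemma 3

Let $\mathbb E\rho^{(c)}(X,Y)\le D$, so that $\mathbb Eb\le D/c^2$. Tile $\mathbb R^d$ by cubes of diameter $c$. Form $Y'$ by deleting the strays of $Y$ and adding, for each stray of $X$, the center of its cube. Then $\rho^{(\infty)}(X,Y')\le\rho^{(c)}(X,Y)$.

Let $S$ record the deleted indices, in the sorted order of $Y$, and the list of added centers. Then $I(X;Y')\le I(X;Y)+H(S|Y)$. Put $\theta=D/(1+\nu+D)$, and let $w$ be the probability mass function on the centers proportional to $(2+\|q\|)^{-d-1}$. We bound $H(S|Y)$ by the cross-entropy with respect to the following law. Each point of $Y$ is deleted independently with probability $\theta$, and a list $(q_1,\dots,q_l)$ has probability $(1-\theta)\prod_i\theta w(q_i)$.

At most $|X|$ points of $Y$ are retained, so
$$H(S|Y)\le(1+\nu)\log\frac1{1-\theta}+2\,\mathbb Eb\,\log\frac1\theta+C\,\mathbb E\sum_{\text{strays }x\in X}\omega(x).$$
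The first term is at most $D$. The last sum is at most $Tb+\sum_{x\in X}(\omega(x)-T)^+$. This proves the bound. Letting first $D\to0$ and then $T\to\infty$ shows that $\eta(D)\to0$. ∎

## Appendix B: Proof of Lemma 8

The Gaussian model below is the linearization of [10], written in a sine basis. Testing a displacement against gradients, as we do in (11), also underlies the quasi-orthogonality estimate of [13].

Dilate the plane by $n$. Then $X$ has intensity $k$ on $n^2$ open unit squares, called *blocks*, and squared lengths are multiplied by $n^2$. A saving in the original distortion is therefore the average over blocks of the savings after dilation. We write $\operatorname{avg}$ for this average and usually omit the block index.

### B.1 Gaussian Model

Let $M=k^\epsilon$. The index $m$ ranges over $\{m\in\mathbb N^2:\|m\|\le M\}$, which has at most $M^2$ elements. Let $G$ be the squared-error distortion-rate function of a vector of independent Gaussians with variances $\sigma_m^2=(\pi\|m\|)^{-2}$. It is convex and nonincreasing, and $G(0)=\sum_m\sigma_m^2\le C\log k$. We claim that
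$$G(\alpha)-G(\alpha')=\frac1{4\pi}\log\frac{\alpha'}\alpha+O(\alpha^{-1/2}),\qquad1\le\alpha\le\alpha'\le M.\tag{8}$$

Let $A(t)=\frac\pi4t^2+O(t)$ count the $m\in\mathbb N^2$ with $\|m\|\le t$. Use reverse water-filling [17, Th. 10.3.3] at level $(\pi t)^{-2}$, where $\sqrt2\le t\le M$. The rate is
$$\sum_{\|m\|\le t}\log\frac t{\|m\|}=\int_0^t\frac{A(s)}s\,ds=\frac\pi8t^2+O(t).$$
For large $k$, these rates cover $[1,M]$. The distortion $\sum_m\min\{\sigma_m^2,(\pi t)^{-2}\}$ has derivative $-2A(t)/(\pi^2t^3)=-1/(2\pi t)+O(t^{-2})$ almost everywhere. Integration gives (8).

### B.2 Coupling With the Point Process

In the coordinates of a block $B=(0,1)^2$, define
$$\phi_m(x)=2\sigma_m\sin(\pi m_1x_1)\sin(\pi m_2x_2),\qquad V_m=\nabla\phi_m,$$
and extend both by zero. Then $|\phi_m|\le1$, and $\phi_m$ is 2-Lipschitz on $\mathbb R^2$. The $\phi_m$ are orthogonal with $\int\phi_m^2=\sigma_m^2$. The $V_m$ are orthonormal, bounded by 2, and $CM$-Lipschitz inside $B$. Define vectors $u$ and $v$ by
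$$u_m=\frac1{\sqrt k}\Big(\sum_{x\in X}\phi_m(x)-k\!\int\!\phi_m\Big),\qquad v_m=\frac1{\sqrt k}\Big(\sum_{y\in Y}\phi_m(y)-k\!\int\!\phi_m\Big).$$

Rio's inequality [18] states that independent centered variables $\xi_i$ with total variance $s$ satisfy $W_2^2(\sum_i\xi_i,\mathcal N(0,s))\le Cs^{-1}\sum_i\mathbb E\xi_i^4$. A Poisson variable with mean at least one is a sum of independent Poisson variables with means in $[1/2,1]$. It can therefore be coupled to a Gaussian of the same mean and variance with mean squared error at most $C$.

Split $B$ into $J^2$ equal square cells, where $J=\lceil k^{1/4}\rceil$, and apply this coupling independently to their counts. Complete the centered Gaussians, divided by $\sqrt k$, to a white noise $W$ on $B$. The variables $g_m=\int\phi_m\,dW$ are independent $\mathcal N(0,\sigma_m^2)$. Replacing $\phi_m$ by its cell averages changes $u_m$ and $g_m$ by at most $CJ^{-2}$ in mean square. The coupling errors contribute at most $CJ^2/k$. Hence
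$$\mathbb E\|u-g\|^2\le Ck^{2\epsilon-1/2}.\tag{9}$$

We carry out this construction independently in the blocks, with the noises conditionally independent of $Y$ given $X$. In each block, we then pass $g$ through an optimal Gaussian test channel, using fresh randomness. Its output $\hat g$ satisfies $I(g;\hat g)=a'$ and $\mathbb E\|g-\hat g\|^2=G(a')$.

### B.3 Typical Blocks

Let $T$ be the number of strays in $B$ plus the sum of the squared lengths of all links with an endpoint in $B$. Then $\operatorname{avg}\mathbb ET\le2D+2D/c^2\le C\log k$. Put $\delta=k^{-1/3}$. Let $E$ be the event that all of the following hold:

1. $T\le k^\epsilon$.
2. $X$ has at most $2k$ points in $B$, and at most $16k^{2/3}$ points within distance $\delta$ of $\partial B$.
3. The matrix with entries $k^{-1}\sum_{x\in X}V_m(x)\cdot V_{m'}(x)$ differs from the identity by at most $k^{-1/3}$ in every entry.
4. $\|u-g\|\le k^{-1/8}$ and $\|g-\hat g\|^2\le k^\epsilon$.

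By Chebyshev's inequality, conditions 2 and 3 fail with probability at most $Ck^{4\epsilon-1/3}$. Markov's inequality and (9) handle conditions 1 and 4. We obtain
$$\operatorname{avg}\Pr[E^c]\le Ck^{-\epsilon}\log k.\tag{10}$$

Assume that $E$ occurs, and define
$$p_m=\frac1{\sqrt k}\sum_{\text{links}}V_m(y)\cdot(x-y),\qquad\Gamma_{mm'}=\frac1k\sum_{\text{links}}V_m(y)\cdot V_{m'}(y).$$
Call a link *interior* if $x\in B$, $\operatorname{dist}(x,\partial B)>\delta$, and $\|x-y\|\le\delta$. Call any other link with an endpoint in $B$ *exceptional*. An exceptional link is longer than $\delta$ or has $x$ within distance $\delta$ of $\partial B$. There are thus at most $Ck^{2/3+\epsilon}$ exceptional links. By the Cauchy–Schwarz inequality, their total length is at most $Ck^{1/3+\epsilon}$.

The quantity $|\phi_m(x)-\phi_m(y)-V_m(y)\cdot(x-y)|$ is at most $CM\|x-y\|^2$ on an interior link. It is at most $4\|x-y\|$ on an exceptional link, and it vanishes on all other links. Each stray in $B$ contributes at most one to $\sqrt k\,|u_m-v_m|$. Therefore
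$$|p_m-(u_m-v_m)|\le Ck^{-1/2}(MT+k^{1/3+\epsilon})\le Ck^{\epsilon-1/6}.\tag{11}$$

Next, compare $\Gamma$ with the matrix in condition 3. Interior links change an entry by at most $CM\delta$ in total. Exceptional links and strays change it by at most $Ck^{\epsilon-1/3}$. Since the dimension is at most $M^2$ and $2\epsilon-1/6<-1/8$, we conclude that
$$\|p-(g-v)\|\le Ck^{-1/8},\qquad\|\Gamma-I\|\le Ck^{3\epsilon-1/3}.\tag{12}$$
For every vector $z$, the Cauchy–Schwarz inequality gives $(z\cdot p)^2\le T\,z^{\mathsf T}\Gamma z$. Thus $\|p\|^2\le2k^\epsilon$ for large $k$. By (12) and condition 4,
$$\|\hat g-v\|\le Ck^{\epsilon/2}.\tag{13}$$

### B.4 The Refined Reconstruction

In each block where $E$ occurs, set $z=\hat g-v$ and move every $y\in Y\cap B$ to
$$y+k^{-1/2}\sum_mz_mV_m(y).$$
Leave all other points fixed, and call the result $Y'$. We keep the same partial matching, so the penalty for strays is unchanged. By (12) and (13), the sum of the squared link lengths decreases in such a block by
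$$\begin{aligned}2z\cdot p-z^{\mathsf T}\Gamma z&\ge2z\cdot(g-v)-\|z\|^2-Ck^{-\epsilon}\\&=\|g-v\|^2-\|g-\hat g\|^2-Ck^{-\epsilon}.\end{aligned}$$
We have $\mathbf 1_E\|g-v\|^2=\|g-\mathbf 1_Ev\|^2-\mathbf 1_{E^c}\|g\|^2$. Also, (10) and $\mathbb E\|g\|^4\le3G(0)^2$ give $\operatorname{avg}\mathbb E[\mathbf 1_{E^c}\|g\|^2]\le Ck^{-\epsilon/3}$. In the original units, therefore,
$$\mathbb E\rho^{(c)}(X,Y')\le D-\operatorname{avg}\mathbb E\|g-\mathbf 1_Ev\|^2+G(a')+Ck^{-\epsilon/3}.\tag{14}$$

The pattern $Y'$ is a function of $Y$, the vectors $\hat g_B$, and the $n^2$ bits $\mathbf 1_{E_B}$. By data processing, $I(X,Y;(\hat g_B)_B)\le n^2a'$. The chain rule then gives $I(X;Y')\le n^2(a+a'+1)$.

The vectors $g_B$ are independent, so $\sum_BI(g_B;Y)\le I((g_B)_B;Y)\le I(X;Y)$. Since $\mathbf 1_Ev$ is a function of $Y$ and one bit, $\operatorname{avg}I(g;\mathbf 1_Ev)\le a+1$. The definition, convexity, and monotonicity of $G$ now yield
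$$\operatorname{avg}\mathbb E\|g-\mathbf 1_Ev\|^2\ge G(a+1).$$
Inserting this into (14) and using (8) proves (4).

Finally, suppose that $n=1$ and $Y$ is a function of $N$. Given $N$, the covariance of $u$ is $\frac Nk(\operatorname{diag}(\sigma_m^2)-\lambda\lambda^{\mathsf T})$, where $\lambda_m=\int\phi_m$. Bessel's inequality gives $\|\lambda\|\le1$. The covariance thus has trace at least $\frac Nk(G(0)-1)$ and largest eigenvalue at most $N/k$.

Given $N$, the vector $\mathbf 1_Ev$ lies on a fixed line through the origin. Projecting onto the orthogonal complement of that line shows that $\mathbb E\|u-\mathbf 1_Ev\|^2\ge G(0)-2$. By (9) and the triangle inequality in $L^2$,
$$\mathbb E\|g-\mathbf 1_Ev\|^2\ge G(0)-C\ge G(1)-C.$$
Now (14) and (8) give the last assertion. ∎

## Appendix C: Proof of Lemma 10

### C.1 Transport to the Uniform Distribution

We smooth $\mu_k$ with the heat kernel, as in [11], and follow the heat-flow transport of [19], [20]. The bounded remainder comes from differentiating the squared displacement along this flow.

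The Neumann heat kernel of $Q$ is $p_t(x,y)=\sum_\gamma\varphi_t(x-\gamma y)$. Here $\varphi_t(x)=(4\pi t)^{-1}e^{-\|x\|^2/(4t)}$, and $\gamma$ ranges over the group generated by the reflections in the sides of $Q$. Use this formula for $t\le1$ and the cosine expansion for $t\ge1$. For $l=0,1,2$ and all $t>0$, they give
$$\|\nabla_x^l(p_t-1)\|\le Ct^{-1-l/2},\qquad\int_Q\|\nabla_x^l(p_t-1)\|\,dy\le Ct^{-l/2}.\tag{15}$$
Moreover,
$$\Theta(t):=\int_Qp_t(x,x)\,dx-1=\Big(\sum_{i\ge0}e^{-\pi^2i^2t}\Big)^2-1$$
equals $\frac1{4\pi t}+O(t^{-1/2})$ for $t\le2$ and decays exponentially as $t\to\infty$.

Let $f_t=\frac1k\sum_ip_t(\cdot,x_i)$. Given the sample, draw $z_1$ with density $f_1$ and solve $\dot z_t=-\nabla\log f_t(z_t)$ for $0<t<\infty$. The vector field is smooth and tangent to the sides of $Q$. By the continuity equation, $z_t$ has conditional density $f_t$.

Below, $q\in\{2,3,6\}$. Jensen's inequality for the Gaussian mixture $f_t$, followed by unfolding the reflections, gives
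$$\mathbb E\|\dot z_t\|^q\le\int_{\mathbb R^2}\Big(\frac{\|x\|}{2t}\Big)^q\varphi_t(x)\,dx\le Ct^{-q/2}.\tag{16}$$
Hence $z_0=\lim_{t\to0}z_t$ exists almost surely and has conditional law $\mu_k$. The function $F(t)=\mathbb E\|z_t-z_0\|^2$ satisfies $F(1/k)\le C/k$.

From now on, let $t\ge1/k$. We claim that for all $s>0$,
$$\|\nabla^l(f_t-1)(z_s)\|_q\le Ct^{-l/2}(kt)^{-1/2}.\tag{17}$$
Rosenthal's inequality [21] bounds the $q$th moment of a sum of independent centered variables $\xi_i$ by $C[(\sum_i\mathbb E\xi_i^2)^{q/2}+\sum_i\mathbb E|\xi_i|^q]$. Fix $x$ and apply it coordinatewise, with (15), to the summands $i\ge2$ of $\nabla^l(f_t-1)(x)$. The summand $i=1$ is at most $Ct^{-l/2}(kt)^{-1}$. Thus the bound in (17) holds at each fixed $x$, conditionally on $x_1$. By exchangeability,
$$\mathbb E\|\nabla^l(f_t-1)(z_s)\|^q=\mathbb E\int_Qp_s(x,x_1)\,\|\nabla^l(f_t-1)(x)\|^q\,dx,$$
and (17) follows.

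The flow equation can be rewritten as
$$\dot z_t=-\nabla f_t(z_t)+(1-f_t(z_t))\,\dot z_t.\tag{18}$$
By (16), (17), and Hölder's inequality, $\|\dot z_t\|_3\le Ck^{-1/2}t^{-1}$. Together with (16), this gives
$$L(t):=\int_0^t\|\dot z_s\|_3\,ds\le Ck^{-1/2}(1+\log kt).$$

For fixed $t$, integrate the $s$-derivative of $f_t(z_s)-\nabla f_t(z_s)\cdot(z_s-z_0)$ over $(0,t)$. Combining the result with (18) yields
$$\begin{aligned}\dot z_t\cdot(z_t-z_0)={}&f_t(z_0)-f_t(z_t)+(1-f_t(z_t))\,\dot z_t\cdot(z_t-z_0)\\&-\int_0^t\dot z_s^{\mathsf T}\,\nabla^2f_t(z_s)\,(z_s-z_0)\,ds.\end{aligned}$$
We have $\mathbb Ef_t(z_0)=1+\Theta(t)/k$ and $\mathbb Ef_t(z_t)=1+\Theta(2t)/k$. For the other two terms, use Hölder's inequality with exponents $3,3,3$, together with (17) and $\|z_s-z_0\|_3\le L(t)$. We obtain
$$F'(t)\le\frac2k\big(\Theta(t)-\Theta(2t)\big)+C\,\frac{(1+\log kt)^2}{(kt)^{3/2}}.$$
Integration from $1/k$ gives $kF(t)\le\frac1{4\pi}\log k+C$ for all $t\geq 1/k$. Since $f_t\to1$ uniformly as $t\to\infty$, the same bound holds for $k\tau_k$.

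### C.2 Passage to a Point Pattern

We use subtractive dithering [22], which produces no cross term. Partition $[-1,1)^2$ into $k$ rectangles of equal area and diameter at most $C/\sqrt k$. For instance, take $\lfloor\sqrt k\rfloor$ rows whose numbers of rectangles differ by at most one. Extend the partition periodically, and let $q(\cdot)$ map each point to the center of its rectangle. Let $\Pi:\mathbb R^2\to Q$ replace each coordinate by its distance from $2\mathbb Z$. This map is periodic and 1-Lipschitz.

Given the sample, let $(x,z)$ be an optimal coupling of $\mu_k$ and $\mathrm{Unif}(Q)$. Multiply the coordinates of both points by the same two independent random signs, obtaining $(\tilde x,\tilde z)$. Let $\xi$ be independent and uniform on $[-1,1)^2$. Put
$$e=q(\tilde z+\xi)-\tilde z-\xi,\qquad y=\Pi(\tilde z+e).$$
Given $(\tilde x,\tilde z)$, the error $e$ has mean zero and $\|e\|^2\le C/k$. Hence
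$$\mathbb E\|x-y\|^2\le\mathbb E\|\tilde x-\tilde z-e\|^2\le\tau_k+C/k.$$

Let $q_1,\dots,q_k$ be the centers in $[-1,1)^2$. Given the sample and $\xi$, the point $x$ is uniform on the sample, and $y$ is uniform on the pattern $Y^\xi=\{\Pi(q_i-\xi)\}_{i\le k}$. By Birkhoff's theorem, the best bijection is at least as good as this coupling. Thus $\mathbb E\rho^{(\infty)}(\{x_1,\dots,x_k\},Y^\xi)\le k\tau_k+C$, and some fixed value of $\xi$ satisfies the same bound. ∎

## Appendix D: Proof of Theorem 7

Since $\omega$ is bounded on $Q$, Lemma 3 gives
$$0\le R_\nu^{(\infty)}(D)-R_\nu^{(c)}(D)\le CD\log\Big(2+\frac{1+\nu}D\Big).\tag{19}$$

### D.1 Lower Bound in (a)

The largest probability of $N$ is at most $C/\sqrt\nu$, so $H(N)\ge\frac12\log\nu-C$. Every admissible $Y$ satisfies $\mathbb E\big|N-|Y|\big|\le D/c^2$. By (2),
$$I(X;Y)\ge H(N)-H(N-|Y|)\ge\log\frac{\sqrt\nu}{1+D}-C.$$
If the constant in (a) is large enough, then $R_\nu^{(c)}(D)\ge\frac12\log\frac{\sqrt\nu}{1+D}\ge1$ throughout the stated range.

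Theorem 9 then gives $R_\nu^{(c)}(D)\ge\nu e^{-4\pi D}/C$. For $D\ge1/10$, this is at least $\nu\Psi(D)/C$. For $D\le1/10$ and large $\nu$, Theorem 4 and (19) give
$$R_\nu^{(c)}(D)\ge\frac\nu2\log\frac1{\pi D}\ge\frac\nu2\log\Big(1+\frac1{4\pi D}\Big)\ge\frac\nu2\Psi(D).$$
Both terms of $\Phi_\nu(D)$ are therefore at most $CR_\nu^{(c)}(D)$.

### D.2 Upper Bound in (a)

*Case $D\le D_0$:* Round each point to the center of its cell in a $J\times J$ grid, where $J=\lceil\sqrt{\nu/(6D)}\rceil$. This is the quantizer of [1, Ex. 21], and its distortion is at most $D$. The cell counts have mean $\nu/J^2$. By the entropy bound preceding (2), the rate is at most
$$\nu+\nu\log(1+J^2/\nu)\le C\nu\log(2+1/D)\le C\nu\Psi(D).$$
The first expression also shows that $R^{(\infty)}_\nu(D)$ is finite for all $\nu,D>0$.

*Case $D_0\le D\le\nu^{1/4}$:* Apply Theorem 11. Here $e^{-4\pi D}\le\Psi(D)$ and $\log\nu\le C\log\frac{\sqrt\nu}{1+D}$.

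*Case $D\ge\nu^{1/4}$:* Write $X=\{x_1,\dots,x_N\}$, with $N$ independent of the sequence $(x_i)$. For $\ell=\ell(N)$, match $\{x_1,\dots,x_\ell\}$ optimally to $Y_\ell$ and discard any links with index above $N$. If $\mathbb E\ell\le\nu$, Lemma 10 gives
$$\mathbb E\rho^{(c)}(X,Y_\ell)\le C\log\nu+c^2\,\mathbb E|N-\ell|.$$
Take $\ell=s\lfloor N/s\rfloor$ with $s=\lfloor D/(2c^2)\rfloor$. For large $\nu$, the distortion is at most $D$. By (2), the rate is at most $2+\log(2+\sqrt\nu/s)$, which is at most $C\Phi_\nu(D)$ in the stated range. Taking $\ell=\lfloor\nu\rfloor$ instead gives distortion at most $C\sqrt\nu$ at rate zero.

### D.3 Proof of (b)

Fix $k>0$ and $0<D'<D$. Cut $Q$ by a grid of mesh $\sqrt{k/\nu}$. This gives $n^2$ full cells, where $n=\lfloor\sqrt{\nu/k}\rfloor$, and at most $2n+1$ partial cells. Code the full cells as in (6), with parameter $D'$. In each partial cell, transmit the count and place all points at one corner. As $\nu\to\infty$, the partial cells add rate $o(\nu)$ and distortion $o(1)$. Hence
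$$\limsup_{\nu\to\infty}R_\nu^{(\infty)}(D)/\nu\le R_k^{(\infty)}(D')/k.$$
The right-hand side is finite and convex in $D'$, hence continuous. Letting $D'\to D$ shows that $R_\nu^{(\infty)}(D)/\nu$ converges to $\bar R(D)=\inf_kR_k^{(\infty)}(D)/k$. By (19), the limit is the same for every $c$. Theorems 4 and 5 give
$$\log\frac1{\pi D}\le\bar R(D)\le R_1^{(\infty)}(D)=\log\frac1{\pi D}+o(1)\qquad(D\to0).$$

By (a), the convex nonincreasing function $\bar R$ lies between $\Psi/C$ and $C\Psi$. It is therefore a strictly decreasing bijection of $(0,\infty)$. Consequently, $\Delta_\nu^{(c)}(r\nu)\to\bar R^{-1}(r)$ for every $r>0$, and
$$\psi(r)=\bar R^{-1}(r)+\frac1{4\pi}\log r$$
is bounded near zero. In particular, $\bar R^{-1}(r)<\log(1/r)$ for small $r$. Letting $\nu\to\infty$ in (5), we obtain for all sufficiently small $r$
$$\psi(r^\theta)\le\psi(r)+Cr^{\beta/2},\qquad1-5\beta\le\theta\le1-2\beta.\tag{20}$$

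The intervals $[(1-5\beta)^i,(1-2\beta)^i]$, $i\in\mathbb N$, cover $(0,1-2\beta]$, because $(1-2\beta)^2\ge1-5\beta$. Fix a small $s$. For every sufficiently small $r$, we can thus write $s=r^{\theta^i}$ with some $i\in\mathbb N$ and some $\theta$ allowed in (20). The sequence $r,r^\theta,\dots,s$ at least doubles at each step. Summing (20) along it gives $\psi(s)\le\psi(r)+Cs^{\beta/2}$.

Take the lower limit as $r\to0$ and then the upper limit as $s\to0$. It follows that $\psi$ has a finite limit $\kappa$ at zero. Equivalently, $e^{4\pi D}\bar R(D)\to K:=e^{4\pi\kappa}$ as $D\to\infty$. ∎
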